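\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Conf}{\mathcal{C}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Negative curves through general infinitely near points]{Arbitrarily negative curves through general infinitely near points of the plane}
\author{Claude}
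\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $(-1)$-curves conjecture and the SHGH conjecture do not extend to infinitely near points in general position, and that they fail by an unbounded amount. General configurations with only seven free points give rational surfaces containing smooth non-exceptional curves of arbitrarily negative self-intersection. These are modular curves. We also bound from below the degree of an integral plane curve in terms of its multiplicities at any very general configuration, and our curves attain this bound.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article has two aims. Both concern the surface $X_V$ obtained from the complex projective plane $\PP^2$ by blowing up the configuration $\Conf_V$ of centers of a finite set $V$ of divisorial valuations in general position. The first aim is to bound from below the degree of a curve in terms of its multiplicities at these centers. The second and main one is to decide whether general position prevents $X_V$ from having very negative curves other than its exceptional divisors. We prove that it does not.

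For proper points of $\PP^2$ the expected answer is well known. The \emph{$(-1)$-curves conjecture} predicts that every integral curve of negative self-intersection on the blowup at very general points is a $(-1)$-curve. It holds for rational curves \cite[Proposition 2.4]{dF}. It would follow from the \emph{SHGH conjecture} \cite{Cil}, which also predicts that effective nef divisors are non-special. One of its consequences, Nagata's conjecture, has recently been proved \cite{OpenAI}.

Several of these statements have counterparts for infinitely near points. Greuel, Lossen and Shustin proposed an interpolation conjecture for general configurations \cite{GLS}. A Nagata-type conjecture for very general valuations was stated in \cite{DHKRS,GMM}, and \cite[Theorem C]{Tev} proves it for quasimonomial valuations of rational exponent larger than $9$. In another direction, Galindo, Monserrat, Moreno-\'Avila and P\'erez-Callejo \cite{GMMP} suggested using proximity relations to force singularities, and hence negativity. Following a proposal of Harbourne \cite{Harb}, they bounded the quotient $\tilde C^2/\deg(C)^2$ from below on every surface $X_V$, by a constant that depends on $V$. Here and below, $\tilde C$ is the strict transform of a plane curve $C$.

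For very general configurations, the following bound holds (\emph{Theorem} \ref{th1} in the paper).

\begin{thmA}
Let $\Conf$ be a very general configuration over $\PP^2$ and let $C$ be an integral plane curve, with multiplicity $m_s$ at $s\in\Conf$. Let $q\in\Conf$ be a free point on $C$ such that no other free point of $\Conf$ infinitely near to $q$ lies on $C$. Then
\[
\deg(C)^2\ \geq\ \sum_{s\in\Conf}m_s^2-m_q,
\qquad\text{that is,}\qquad \tilde C^2\geq -m_q .
\]
\end{thmA}

Its proof adapts to satellite points the differentiation argument of Ein and Lazarsfeld \cite{EL} and Xu \cite{Xu}. For proper points, the $(-1)$-curves conjecture would allow one to replace the term $m_q$ with $1$. Our main result (\emph{Theorem} \ref{th2} in the paper) shows that, once satellite points are allowed, this term is exact for arbitrarily large values of $m_q$.

\begin{thmB}
Let $p,q_1,q_2,q_3$ be general points of $\PP^2$ and let $r_i$ be a general tangent direction at $q_i$. Choose local coordinates $(u_i,w_i)$ at $q_i$ such that $w_i=0$ has direction $r_i$. For an odd prime $\ell$, let $V_\ell$ consist of the order of vanishing at $p$ and the monomial valuations given by
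\[
\nu(u_i)=\ell,\qquad \nu(w_i)=e\qquad (i=1,2,3;\ \ \ell<e<2\ell,\ e \text{ even}).
\]
Set $d=(\ell^2-1)/4$. Then there is an integral plane curve $C$ of degree $5d$, with multiplicities $3d$ at $p$, $2d$ at each $q_i$ and $d$ at each $r_i$, whose strict transform on $X_{V_\ell}$ is smooth, has genus $(\ell-3)^2/4$ and satisfies
\[
\tilde C^2=-d=-\frac{\deg(C)}{5}.
\]
\end{thmB}

The configuration $\Conf_{V_\ell}$ has exactly seven free points, and no special condition is imposed on them. Its other points are satellite, so they involve no choice of position. Theorems A and B therefore determine the order of growth of negativity over the class of very general configurations: it is linear in the degree.

Theorem B has further consequences. For $\ell=3$ it gives a non-exceptional smooth rational $(-2)$-curve, so even the known case of the $(-1)$-curves conjecture does not extend (\emph{Example} \ref{ex}). \emph{Corollary} \ref{special} gives effective, nef and big divisors of unbounded speciality. \emph{Corollary} \ref{count} shows that the negativity can be almost quadratic in the number of blowups. Finally, \emph{Corollary} \ref{moving} shows that the linear term in the Ein--Lazarsfeld inequality $C^2\geq m^2-m$, for curves with a moving point of multiplicity $m$, has the optimal order. See \cite{KSS} for a refinement of that inequality.

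Our curves come from the points of order $\ell$ of the Legendre family of elliptic curves. These multisections are classical. They are algebraic Picard solutions of the sixth Painlev\'e equation \cite{Maz}, and after a base change they become sections of elliptic modular surfaces, whose negativity is well known \cite{Shi}. The role of repeated blowups at the nodes of the singular fibres appears in \cite{BKK}. Our contribution is to show that the special-looking surface on which they become negative is dominated by the surface of a \emph{general} configuration, where they give equality in Theorem A.

We should say what is not settled here. The surface in Theorem B depends on $\ell$, so it is not a counterexample to the bounded negativity conjecture. We neither prove nor disprove the $(-1)$-curves and SHGH conjectures for proper points. The conjecture in \cite{GLS} only concerns degrees not smaller than the sum of the three largest multiplicities, and our curves lie outside that range. We do not know whether a single very general valuation can behave as in Theorem B.

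Section \ref{sec2} fixes notation and recalls the tools we need. Theorem A is proved in Section \ref{sec3} and Theorem B in Section \ref{sec4}. The ground field is $\CC$.

\section{Configurations and divisorial valuations}\label{sec2}

\subsection{Configurations of centers}

A \emph{configuration} is a finite set $\Conf$ of proper or infinitely near points of $\PP^2$ that contains all the points preceding any of its members \cite{Cas}. A point is \emph{satellite} if it lies on two exceptional curves of the preceding blowups. Otherwise it is \emph{free}; in particular, proper points are free. The centers of a finite set $V$ of divisorial valuations centered at closed points of $\PP^2$ form a configuration $\Conf_V$, and every configuration arises in this way.

Let $\pi\colon X_\Conf\to\PP^2$ be the blowup of all the points of $\Conf$, and write $X_V$ when $\Conf=\Conf_V$. We denote by $L^*$ the pull-back of a line. We denote by $E_s$ and $E_s^*$ the strict and total transforms of the exceptional curve of $s\in\Conf$. If $C$ is a plane curve whose successive strict transforms have multiplicities $m_s$, then
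\[
\tilde C\sim \deg(C)L^*-\sum_{s\in\Conf}m_sE_s^*
\qquad\text{and}\qquad
\tilde C^2=\deg(C)^2-\sum_{s\in\Conf}m_s^2 .
\]
We say that $s$ \emph{lies on} $C$ when $m_s>0$. The points of $\Conf$ lying on $C$ form a configuration.

\subsection{Very general configurations}\label{vg}

Fix affine coordinates $(x_1,x_2)$ on a chart containing the proper points of $\Conf$. We attach local coordinates to the points of $\Conf$ recursively. At a proper point $(c_1,c_2)$ we take $(x_1-c_1,x_2-c_2)$. Suppose that $(u,w)$ are the coordinates at a point. On its exceptional curve we take $(u,w/u-c)$ at the point where $w/u=c\in\CC$, and $(w,u/w)$ at the remaining point. Notice that $x_1$ and $x_2$ are polynomials in each of these systems of coordinates.

The \emph{parameters} of $\Conf$ are the numbers $c_1,c_2$ of its proper points and the numbers $c$ of its other free points. A satellite point is determined by the points that precede it and by the proximity relations. Thus, for fixed proximity relations, the parameters are coordinates on a dense open set of the family of all configurations.

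\begin{definition}
A configuration is \emph{very general} if its parameters are finite and algebraically independent over $\mathbb{Q}$.
\end{definition}

This excludes a countable union of hypersurfaces of the family. A configuration contained in a very general one is very general.

\subsection{Monomial valuations}\label{monomial}

Let $(a,b)$ be local coordinates at a point $n$ of a smooth surface $Y$. Let $\rho\colon X\to Y$ be a sequence of blowups over $n$, each centered at a node of the reduced total transform of the curve $ab=0$. Such a sequence is toric in the coordinates $(a,b)$. Its exceptional curves $R_{\alpha,\beta}$ are indexed by pairs of coprime positive integers. The order of vanishing along $R_{\alpha,\beta}$ is the monomial valuation
\[
\sum c_{ij}a^ib^j\longmapsto\min\{i\alpha+j\beta\mid c_{ij}\neq0\},
\]
and the coefficient of $R_{\alpha,\beta}$ in $K_X-\rho^*K_Y$ is $\alpha+\beta-1$. Conversely, the centers of finitely many such valuations define a sequence of this kind.

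\begin{lemma}\label{branch}
Let $R_{\alpha,\beta}$ be an exceptional curve of $\rho$. Consider a branch at $n$ along which $a$ and $b$ have orders $\alpha$ and $\beta$. Its strict transform on $X$ is smooth. It meets $R_{\alpha,\beta}$ transversally, at a point lying on no other component of the total transform of $ab=0$.
\end{lemma}

\begin{proof}
Choose integers $i,j$ with $i\alpha+j\beta=1$, and set $a'=a^ib^j$ and $b'=a^{\beta}b^{-\alpha}$. The points of $R_{\alpha,\beta}$ lying on no other component are those with $a'=0$ in the toric chart $(a',b')\in\CC\times\CC^*$. Along the branch, $a'$ has order $1$ and $b'$ has order $0$.
\end{proof}

\subsection{Torsion points of the Legendre family}\label{legendre}

Let $\ell$ be an odd prime and set $d=(\ell^2-1)/4$. For $\lambda\neq0,1$ consider the elliptic curve $y^2=x(x-1)(x-\lambda)$. We shall use three standard facts.

\begin{itemize}
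\item[(F1)] The division polynomial $\psi_\ell\in\ZZ[\lambda,x]$ has degree $2d$ in $x$ and leading coefficient $\ell$. For each $\lambda\neq0,1$, its roots are the $2d$ distinct abscissae of the points of order $\ell$ \cite[Exercise 3.7]{Sil1}. None of them is $0$, $1$ or $\lambda$.

\item[(F2)] An elliptic curve with an ordering of its points of order $2$ and a point of order $\ell$ is isomorphic to $\CC/(\ZZ+\ZZ\tau)$ with the points $\frac12,\frac\tau2,\frac{1+\tau}2$ and $\frac1\ell$, for some $\tau$ in the upper half-plane. This follows from the surjectivity of $\mathrm{SL}_2(\ZZ)\to \mathrm{SL}_2(\ZZ/2)\times \mathrm{SL}_2(\ZZ/\ell)$.

\item[(F3)] For $0<|t|<1$, the Weierstrass function of $\CC^*/t^{2\ZZ}$ is, up to an affine transformation,
\[
\xi(z)=\sum_{n\in\ZZ}\phi(t^{2n}z),
\qquad\text{where }\ \phi(z)=\phi(z^{-1})=\frac{z}{(1-z)^2}
\]
(see \cite[Chapter I, Theorem 6.2]{Sil2}).
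\end{itemize}

\section{A lower bound on the degree of a curve through a very general configuration}\label{sec3}

We first name the free points that will be moved.

\begin{definition}
Let $\Conf$ be a configuration and $C$ a plane curve. A free point $q\in\Conf$ on $C$ is \emph{terminal for $C$} if no other free point of $\Conf$ infinitely near to $q$ lies on $C$.
\end{definition}

Terminal points exist as soon as some point of $\Conf$ lies on $C$. The next result is Theorem A in the introduction.

\begin{theorem}\label{th1}
Let $\Conf$ be a very general configuration, $C$ an integral plane curve and $q\in\Conf$ a terminal point for $C$. Then $\tilde C^2\geq-\mult_q(C)$.
\end{theorem}

\begin{proof}
Removing the points that do not lie on $C$ does not change $\tilde C^2$. So we may assume that every point of $\Conf$ lies on $C$. Let $\Conf'$ consist of $q$ and the points of $\Conf$ infinitely near to it. All the points of $\Conf'\setminus\{q\}$ are satellite.

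Write the coordinates at $q$ of Subsection \ref{vg} as $(x-c,y)$, as follows. If $q$ is not proper, then $x=w/u$, $y=u$ and $c$ is the parameter of $q$; thus $y=0$ is the exceptional curve through $q$. If $q$ is proper, then $\Conf'=\{q\}$ and we set $x=x_1$, $c=c_1$ and $y=x_2-c_2$. In this case, exchanging $x_1$ and $x_2$ if necessary, we assume that $C$ is not the line $y=0$.

Let $k\subset\CC$ be the algebraic closure of the field generated by all the parameters other than $c$. The functions $x,y$ and the points of $\Conf\setminus\Conf'$ are defined over $k$. Since $c$ is transcendental over $k$, there is a $k$-derivation $\partial$ of $\CC$ with $\partial c=1$. Extend it to $\CC(x_1,x_2)$ by $\partial x_1=\partial x_2=0$. Then $\partial x=\partial y=0$.

Let $f\in\CC[x_1,x_2]$ be an equation of $C$. The polynomial $\partial f$ has degree at most $\deg(C)$. Writing $f=\sum f_{ij}(x-c)^iy^j$, we have
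\begin{equation}\label{der}
\partial f=\sum(\partial f_{ij})(x-c)^iy^j-\sum i f_{ij}(x-c)^{i-1}y^j .
\end{equation}

We claim that $\partial f\notin\CC f$. Indeed, write $f=y^e f_1$, where $y$ does not divide $f_1$. Then $f_1$ is a local equation at $q$ of the strict transform of $C$, so its restriction to $y=0$ has finite order $n\geq1$ at $x=c$. By \eqref{der}, the restriction of $\partial f_1=y^{-e}\partial f$ has order $n-1$. This proves the claim.

Next we compare the orders of $f$ and $\partial f$ along the exceptional curves. If $s\notin\Conf'$, then $E_s$ is defined over $k$. The polynomials with a given lower bound for $\ord_{E_s}$ therefore form a space spanned by polynomials with coefficients in $k$. This space is stable under $\partial$, and so
\[
\ord_{E_s}(\partial f)\geq\ord_{E_s}(f).
\]
The blowups at the points of $\Conf'$ form a sequence as in Subsection \ref{monomial} for the coordinates $(x-c,y)$. Hence, for $s\in\Conf'$, the valuation $\ord_{E_s}$ is monomial and \eqref{der} gives
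\[
\ord_{E_s}(\partial f)\geq\ord_{E_s}(f)-\ord_{E_s}(x-c).
\]
The strict transform of the germ $x=c$ meets the exceptional curve of $q$ at a free point, so it passes through no point of $\Conf'\setminus\{q\}$. Thus $\ord_{E_s}(x-c)$ is the coefficient of $E_s$ in $E_q^*$.

Let $G$ be the plane curve defined by the homogenization of $\partial f$ in degree $\deg(C)$. The above inequalities say that
\[
G':=\pi^*G-(\pi^*C-\tilde C)+E_q^*
\]
is effective. It is linearly equivalent to $\tilde C+E_q^*$ and, by the claim, it does not contain $\tilde C$. Therefore $0\leq G'\cdot\tilde C=\tilde C^2+\mult_q(C)$.
\end{proof}

As a consequence we obtain, for very general configurations, the exact value of the number
\[
\lambda_{L^*}(X_\Conf)=\inf\left\{\tilde C^2/\deg(C)^2 \mid C \text{ is an integral plane curve}\right\}
\]
studied in \cite[Section 4]{GMMP}.

\begin{corollary}\label{lambda}
Let $\Conf$ be a very general configuration with at least two points. Then $\tilde C^2\geq-\deg(C)$ for every integral plane curve $C$, and $\lambda_{L^*}(X_\Conf)=-1$.
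\end{corollary}

\begin{proof}
If no point of $\Conf$ lies on $C$, then $\tilde C^2>0$. Otherwise we apply Theorem \ref{th1} and the inequality $\mult_q(C)\leq\deg(C)$. Finally, $\Conf$ contains either two proper points, or a proper point and a point of its first neighbourhood. The line through them has $\tilde C^2\leq-1$.
\end{proof}

\section{Unbounded negativity for general configurations}\label{sec4}

Let $p,q_1,q_2,q_3$ be points of $\PP^2$ and let $r_i$ be a point in the first neighbourhood of $q_i$. The generality we need is the following.
\begin{itemize}
\item[(G1)] No three of the points $p,q_1,q_2,q_3$ are aligned.
\item[(G2)] The point $r_i$ lies on no line joining $q_i$ to another of these four points.
\item[(G3)] No conic through $p,q_1,q_2,q_3$ passes through two of the points $r_1,r_2,r_3$.
\end{itemize}
Under (G1), the conics through the four points form a pencil. All its members are smooth at these points, and exactly one of them passes through each $r_i$. Conditions (G2) and (G3) say that these three members are smooth and distinct. So the three conditions define a non-empty Zariski open set, which contains the very general configurations.

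Let $Y$ be the blowup of $\PP^2$ at the seven points. Denote by $A_i$ and $B_i$ the exceptional curves on $Y$ of $q_i$ and $r_i$, so that $A_i=E_{q_i}^*-E_{r_i}^*$ and $B_i=E_{r_i}^*$. With the coordinates of Theorem B, the functions $a_i=u_i^2/w_i$ and $b_i=w_i/u_i$ are local equations of $A_i$ and $B_i$ at their common point. Setting $e=2\ell-2j$, the valuations of $V_\ell$ centered at $q_i$ become the monomial valuations in $(a_i,b_i)$ with coprime weights
\begin{equation}\label{weights}
(2j,\ \ell-2j),\qquad 1\leq j\leq \frac{\ell-1}{2}.
\end{equation}
Hence there is a morphism $\rho\colon X_{V_\ell}\to Y$ which, over each point $A_i\cap B_i$, is as in Subsection \ref{monomial}. In particular, the only free points of $\Conf_{V_\ell}$ are $p$, the $q_i$ and the $r_i$.

We can now state our main result (Theorem B in the introduction).

\begin{theorem}\label{th2}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(G3)}. Let $\ell$ be an odd prime and set $d=(\ell^2-1)/4$. There is an integral plane curve $C$ with
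\[
\deg(C)=5d,\quad \mult_p(C)=3d,\quad \mult_{q_i}(C)=2d,\quad \mult_{r_i}(C)=d,
\]
whose strict transform $\tilde C$ on $X_{V_\ell}$ is a smooth curve of genus $g=(\ell-3)^2/4$ with $\tilde C^2=-d$.
\end{theorem}

Each $r_i$ is terminal for $C$, so these curves give equality in Theorem \ref{th1}.

The proof rests on two lemmas. Consider a second projective plane $\Pi$, with coordinates $(Z_1:Z_2:Z_3)$. Let $o_1,o_2,o_3$ be its coordinate points and let $o_0=(1:1:1)$. For $\{i,j,h\}=\{1,2,3\}$, define
\[
A_i'=\{Z_i=0\},\qquad B_i'=\{Z_j=Z_h\},\qquad n_i=A_i'\cap B_i'.
\]
These are the six lines and the three diagonal points of the quadrangle $o_0,\dots,o_3$. The first lemma says that, wherever the seven points are placed, $Y$ has a contraction to this rigid figure.

\begin{lemma}\label{model}
There is a birational morphism $\sigma\colon Y\to\Pi$ with $\sigma(A_i)=A_i'$ and $\sigma(B_i)=B_i'$. It is the blowup of $o_0,\dots,o_3$ and of one more point on each $A_i'\setminus\{n_i\}$. The pull-back of a line by $\sigma$ has class
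\[
H=5L^*-3E_p^*-\sum_{i=1}^3\left(2E_{q_i}^*+E_{r_i}^*\right).
\]
\end{lemma}

\begin{proof}
Let $N_i$ be the strict transform of the line through $p$ and $q_i$. Let $Q_i$ be that of the conic through $p,q_1,q_2,q_3$ and $r_i$. By (G1)--(G3), they are smooth rational curves with classes
\[
N_i\sim L^*-E_p^*-E_{q_i}^*,\qquad
Q_i\sim 2L^*-E_p^*-\sum_{j=1}^3E_{q_j}^*-E_{r_i}^* .
\]

Being singular at $p$ and containing the three tangent vectors $(q_i,r_i)$ are nine linear conditions on a cubic, so some cubic satisfies them. We claim that it is integral. Otherwise, being singular at $p$, it is the sum of a line $\Lambda$ through $p$ and a conic $Q$ through $p$. If $q_i\notin\Lambda$, then $Q$ contains the tangent vector $(q_i,r_i)$. If $q_i\in\Lambda$, then $r_i$ does not lie on $\Lambda$ by (G2), and so $q_i\in Q$. By (G1), $\Lambda$ contains at most one $q_i$. Thus $Q$ contradicts (G3).

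The cubic is therefore integral, with a double point at $p$ and no other singular point. Its strict transform is a smooth rational curve
\[
T\sim 3L^*-2E_p^*-\sum_{i=1}^3\left(E_{q_i}^*+E_{r_i}^*\right).
\]

The classes show that $N_1,N_2,N_3,Q_1,Q_2,Q_3,T$ are pairwise disjoint $(-1)$-curves. As $Y$ has Picard number $8$, their contraction $\sigma$ maps $Y$ onto a projective plane. The class $H$ is orthogonal to the seven curves and satisfies $H^2=1$ and $H\cdot L^*>0$. Hence it is the pull-back of a line.

Since $H\cdot A_i=H\cdot B_i=1$, the curves $\sigma(A_i)$ and $\sigma(B_i)$ are lines. Among the contracted curves, $B_i$ meets exactly $T$ and $Q_i$, while $A_i$ meets exactly $N_i$ and the two curves $Q_j$ with $j\neq i$. It follows that no three of the points $\sigma(T),\sigma(Q_1),\sigma(Q_2),\sigma(Q_3)$ are aligned. We choose coordinates in which they are $o_0,o_1,o_2,o_3$. Then $\sigma(A_i)=A_i'$ and $\sigma(B_i)=B_i'$, and the point $\sigma(N_i)$ lies on $A_i'$ but not on $B_i'$.
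\end{proof}

The second lemma provides a curve in $\Pi$ that avoids the seven points blown up by $\sigma$, whatever the three variable ones are.

\begin{lemma}\label{curve}
There is an integral curve $\Gamma\subset\Pi$ of degree $d$ and geometric genus $(\ell-3)^2/4$ which is smooth outside the six lines $A_i',B_i'$. Its branches centered on these lines are the following ones, for $i=1,2,3$.
\begin{itemize}
\item[(a)] For each $j=1,\dots,(\ell-1)/2$, one branch at $n_i$, with intersection multiplicities $2j$ with $A_i'$ and $\ell-2j$ with $B_i'$.
\item[(b)] $(\ell-1)/2$ smooth branches transversal to $B_i'$, centered at distinct points that lie on none of the other five lines.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subset\Pi$ be the complement of the six lines. The map
\begin{equation}\label{chart}
(\lambda,x)\longmapsto\left(\frac1x:\frac1{x-1}:\frac1{x-\lambda}\right)
\end{equation}
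identifies $\{(\lambda,x)\mid\lambda\neq0,1;\ x\neq0,1,\lambda\}$ with $U$. Its inverse is
\[
x=\frac{Z_2}{Z_2-Z_1},\qquad \lambda=\frac{Z_2(Z_3-Z_1)}{Z_3(Z_2-Z_1)} .
\]
Let $\Gamma^\circ\subset U$ be the curve $\psi_\ell(\lambda,x)=0$ and let $\Gamma$ be its closure in $\Pi$. By (F1), the map $\lambda\colon\Gamma^\circ\to\PP^1\setminus\{0,1,\infty\}$ is finite and \'etale of degree $2d$, so $\Gamma^\circ$ is smooth. By (F2), $\Gamma^\circ$ is a continuous image of the upper half-plane. Hence $\Gamma$ is integral.

The branches of $\Gamma$ centered outside $U$ are those lying over $\lambda=0,1,\infty$. A permutation of $Z_1,Z_2,Z_3$ amounts to reordering the points of order $2$, so it preserves $\Gamma$. These permutations act transitively on the three values of $\lambda$. It is therefore enough to show that the branches over $\lambda=0$ are those listed for $i=2$.

The points of order $2$ of $\CC^*/t^{2\ZZ}$ are $-t$, $-1$ and $t$. By (F3), this elliptic curve is put in Legendre form by
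\[
x(z)=\frac{\xi(z)-\xi(-t)}{\xi(-1)-\xi(-t)},\qquad\lambda=x(t).
\]
We have $\xi(-1)=-\frac14+O(t^2)$ and $\xi(\pm t)=\pm2t+O(t^2)$. Therefore $\lambda=-16t+O(t^2)$, and $t$ is a local parameter of the $\lambda$-line at $0$. Up to inversion, the points of order $\ell$ are
\begin{itemize}
\item $z=s^{2j}$, where $s^\ell=t$ and $1\leq j\leq(\ell-1)/2$;
\item $z=\exp(2\pi\sqrt{-1}\,h/\ell)$, where $1\leq h\leq(\ell-1)/2$.
\end{itemize}
Because $2j$ is prime to $\ell$, this list contains each of the $2d$ pairs $\{z,z^{-1}\}$ exactly once. So there is one branch for each $j$, with local parameter $s$, and one for each $h$, with local parameter $t$. To locate them we use that, by \eqref{chart},
\[
\frac{Z_2}{Z_1}=\frac{x}{x-1},\qquad\frac{Z_3-Z_1}{Z_1}=\frac{\lambda}{x-\lambda}.
\]

On the branch of index $j$ we have $x=-4s^{2j}+O(s^{2j+1})$, since $2j<\ell$, and $\lambda$ has order $\ell$. The two displayed functions have orders $2j$ and $\ell-2j$. They are local equations of $A_2'$ and $B_2'$ at $n_2$, which gives (a).

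On the branch of index $h$ we have $x=\sin^{-2}(\pi h/\ell)+O(t)$. The second function has order $1$, and the center of the branch is $(1:\cos^{-2}(\pi h/\ell):1)$. These centers are distinct, and they differ from the points $o_0,o_2,n_2$ where $B_2'$ meets the other five lines. This gives (b).

It follows that $\Gamma$ meets $A_2'$ only at $n_2$, and so
\[
\deg(\Gamma)=\Gamma\cdot A_2'=\sum_{j=1}^{(\ell-1)/2}2j=d .
\]
Finally, $\Gamma^\circ$ has Euler characteristic $-2d$, and the normalization of $\Gamma$ is obtained from it by adding $3(\ell-1)$ points. Its genus $g$ thus satisfies
\begin{equation}\label{genus}
2g-2=2d-3(\ell-1),
\end{equation}
that is, $g=(\ell-3)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{curve}, $\Gamma$ meets each $A_i'$ only at $n_i$ and does not pass through $o_0$. So it avoids the seven points blown up by $\sigma$, and $\sigma^*\Gamma$ is an integral curve on $Y$ of class $dH$. Since $H\cdot L^*>0$, it is the strict transform of an integral curve $C$ of the original plane. The expression of $H$ in Lemma \ref{model} gives the degree of $C$ and its multiplicities at the seven free points.

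Set $X=X_{V_\ell}$ and $\theta=\sigma\circ\rho\colon X\to\Pi$. Then $\tilde C$ is the strict transform of $\Gamma$ by $\theta$. The morphism $\sigma$ is an isomorphism over a neighbourhood of $n_i$, and it takes $A_i,B_i$ to $A_i',B_i'$. Let $R_{i,j}$ be the exceptional curve of $\rho$ over $A_i\cap B_i$ with weights \eqref{weights}. By Lemmas \ref{branch} and \ref{curve}, the branches of $\Gamma$ at $n_i$ become smooth and pairwise disjoint on $X$. Each of them meets its own curve $R_{i,j}$ transversally, and meets no other exceptional curve of $\theta$. As $\Gamma$ is smooth outside $n_1,n_2,n_3$, the curve $\tilde C$ is smooth of genus $g$.

There are $3(\ell-1)/2$ curves $R_{i,j}$, and each has coefficient $2j+(\ell-2j)-1=\ell-1$ in $K_X-\theta^*K_\Pi$. Hence
\[
K_X\cdot\tilde C=-3d+\frac{3(\ell-1)^2}{2}=3d-3(\ell-1).
\]
The adjunction formula and \eqref{genus} now give $\tilde C^2=2g-2-K_X\cdot\tilde C=-d$.
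\end{proof}

\begin{example}\label{ex}
Let $\ell=3$. Then $\Gamma$ is the conic
\[
Z_1^2+Z_2^2+Z_3^2-2Z_1Z_2-2Z_1Z_3-2Z_2Z_3=0,
\]
which is tangent to each $A_i'$ at $n_i$. The configuration $\Conf_{V_3}$ has $13$ points, since each $r_i$ is followed by two satellite points proximate to $q_i$. The curve $C$ has degree $10$, multiplicity $6$ at $p$ and multiplicities $4,2,1,1$ along each of the three chains. Its strict transform is smooth and rational, and
\[
\tilde C^2=100-36-3(16+4+1+1)=-2 .
\]
For $\ell=5,7,11$ we obtain curves of genus $1,4,16$ and self-intersection $-6,-12,-30$, respectively.
\end{example}

We keep the notation of Theorem \ref{th2} in the remaining results. The first one shows that nefness does not control speciality for general configurations.

\begin{corollary}\label{special}
The effective divisor $D=\tilde C+E_{r_1}^*$ on $X_{V_\ell}$ is nef and big, and
\[
h^1\bigl(X_{V_\ell},\mathcal{O}(D)\bigr)\geq\frac{(\ell-3)^2}{4}-1 .
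\]
\end{corollary}

\begin{proof}
The components of $D$ are $\tilde C$, $E_{r_1}$ and the curves $E_s$ of the satellite points $s$ infinitely near to $r_1$. We have $D\cdot\tilde C=-d+d=0$ and $D\cdot E_s=\tilde C\cdot E_s\geq0$. By Lemma \ref{curve}(b), $D\cdot E_{r_1}=(\ell-1)/2-1\geq0$. So $D$ is nef, and it is big because $D^2=d-1>0$. The Riemann--Roch theorem gives $\chi(\mathcal{O}(\tilde C))=2-g-d$, and then $\chi(\mathcal{O}(D))=2-g$. Since $h^0(\mathcal{O}(D))\geq1$, we get $h^1(\mathcal{O}(D))\geq g-1$.
\end{proof}

Next we compare the negativity with the number of blowups. This is the comparison made by the Harbourne constants of \cite{PR}, here restricted to general configurations.

\begin{corollary}\label{count}
For every $\varepsilon>0$ and every sufficiently large prime $\ell$,
\[
\tilde C^2\leq-\left(\#\Conf_{V_\ell}\right)^{2-\varepsilon}.
\]
\end{corollary}

\begin{proof}
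A satellite center over $A_i\cap B_i$ corresponds to a cone in the first quadrant that contains one of the vectors \eqref{weights} in its interior. This cone is spanned by integral vectors $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ with $\alpha_1\beta_2-\alpha_2\beta_1=1$. Set $\gamma_h=\alpha_h+\beta_h$. Then $\alpha_1\gamma_2-\alpha_2\gamma_1=1$ and $1\leq\alpha_1\leq\gamma_1$, so the pair $(\gamma_1,\gamma_2)$ determines the cone.

Expressing the vector \eqref{weights} in this basis and adding its coordinates, we find positive integers $\delta_1,\delta_2$ with $\ell=\gamma_1\delta_1+\gamma_2\delta_2$. Let $\mathrm{d}(n)$ be the number of divisors of $n$. For every $\eta>0$ we obtain
\[
\#\Conf_{V_\ell}\leq7+3\sum_{n=1}^{\ell-1}\mathrm{d}(n)\,\mathrm{d}(\ell-n)=O(\ell^{1+\eta}).
\]
The result follows because $\tilde C^2=-(\ell^2-1)/4$.
\end{proof}

We finish with a consequence that involves only one general point, which is a proper point of a fixed surface.

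\begin{corollary}\label{moving}
Set $m=3(\ell^2-1)/4$. There is a smooth projective rational surface $S$ such that, for a general point $p\in S$, some integral curve $C_p\subset S$ satisfies
\[
\mult_p(C_p)=m\qquad\text{and}\qquad C_p^2=m^2-\frac m3 .
\]
In particular, the inequality $C^2\geq m^2-m$ of \cite{EL} cannot be replaced by an inequality $C^2\geq m^2-o(m)$ valid on all surfaces.
\end{corollary}

\begin{proof}
Fix general $q_i$ and $r_i$. Then (G1)--(G3) hold for a general point $p$. The configuration $\Conf_{V_\ell}\setminus\{p\}$ does not depend on $p$; let $S$ be its surface. The strict transform $C_p$ of $C$ on $S$ has multiplicity $m=3d$ at $p$, and $C_p^2=\tilde C^2+m^2=m^2-d$.
\end{proof}

\end{document}
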